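\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\ska}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Periodic solutions for the $N$-vortex problem with arbitrary vorticities via iterated superposition}
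\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N\ge2$ point vortices of arbitrary nonzero strengths in a bounded planar domain $\Omega$ that is regular for the Dirichlet problem. We prove that for every $T>0$ there are infinitely many collision-free periodic orbits of minimal period $T$, provided that $N\geq4$, or the total vorticity is not zero, or $\partial\Omega$ has a smooth component. In particular this holds for all $N\ge2$ and all vorticities in every smooth bounded domain. No nondegeneracy, genericity or symmetry is assumed. In the cases left over we obtain orbits of arbitrarily small period. The proof rests on a superposition principle that can be iterated. We also show that Gebhard's superposition theorem remains true when both of its nondegeneracy assumptions are replaced by the nontriviality of a Conley index.
\end{abstract}

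\section{Introduction and statement of results}

Point vortices with strengths $\Gamma_1,\dots,\Gamma_N\in\R\setminus\{0\}$ in a domain $\Omega\subset\R^2$ move according to
\begin{equation}\label{eq:sys}
\Gamma_k\dot z_k=J\nabla_{z_k}H(z_1,\dots,z_N),\qquad k=1,\dots,N.
\end{equation}
Here $J$ is the clockwise rotation by a right angle; on $\R^{2N}$ it acts componentwise. On the set $\cF_N(\Omega)$ of $N$-tuples of distinct points the Hamiltonian is
\begin{gather*}
H(z)=\sum_{j\ne k}\Gamma_j\Gamma_kG(z_j,z_k)-\sum_k\Gamma_k^2h(z_k),\\
G(x,y)=-\frac1{2\pi}\log|x-y|-g(x,y),\qquad h(x)=g(x,x),
\end{gather*}
with a symmetric function $g:\Omega\times\Omega\to\R$. In the classical case $g=g_\Omega$, the function $G$ is the Dirichlet Green's function and $h$ is the Robin function. See \cite{New} for background.

Periodic solutions in general domains have been found in several regimes. Bartsch and Dai \cite{BD} and Bartsch and Gebhard \cite{BG} place a small, nondegenerate, rigidly rotating configuration near a topologically stable critical point of $h$. Identical vortices can follow one another along a boundary component \cite{BDG}. Gebhard's superposition principle \cite{Ge}, our starting point, replaces the vortices of a nondegenerate equilibrium by small nondegenerate rotating clusters and yields solutions of every small period. Equilibria are nondegenerate in generic domains \cite{BMP}, but in a given domain this is hard to verify.

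More is known for two vortices. For $\Gamma_1+\Gamma_2\ne0$, Bartsch and Sacchet \cite{BS} obtain infinitely many solutions of prescribed minimal period near a star-shaped level line of $h$ at which the period is strictly monotone. Stability is studied in \cite{GO}. F\'ejoz and Wang \cite{FW} treat two vortices in smooth domains and find periodic orbits and invariant tori near collisions and near the boundary. Periodic dipoles on closed surfaces are constructed in \cite{BP}. For $N\ge3$ the results above require equal strengths or a nondegeneracy condition, and they do not reach a prescribed large minimal period. To our knowledge, the existence of nonstationary periodic solutions for all $N$ and all vorticities was not known, even in smooth domains.

We settle this question by making superposition repeatable. Instead of following a single nondegenerate orbit, we work with open sets of loops in which the action functional keeps a critical point under all small perturbations, including those that depend on extra angle variables. This property survives when a vortex is split into a fast pair, and when a fast vortex is added next to the boundary.

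Several ingredients are borrowed. Nested pairs of vortices go back to Khanin's construction of quasi-periodic motions \cite{Kh}; see also \cite{IS}. For $N=2$, a fast pair on a slow periodic orbit appears in \cite{BS,FW}, and a fast boundary vortex coupled to an interior one appears in \cite{FW}. The averaging procedure is classical, and the use of the Conley index on resonant tori follows Conley and Zehnder \cite{CZ}.

The results are stated in the next three subsections. Section \ref{sec:prelim} contains the variational tools, and Section \ref{sec:super} proves the superposition theorem. Section \ref{sec:add} contains the inductive step. In Section \ref{sec:main} we start the induction and prove Theorem \ref{thm:main}. Section \ref{sec:ex} looks at the unit disc.

\subsection{Statement of results part 1}

A bounded domain is called \emph{regular} if all its boundary points are regular for the Dirichlet problem. This holds, for instance, if no component of $\partial\Omega$ is a single point. A \emph{smooth component} of $\partial\Omega$ is a $C^\infty$ Jordan curve $C\subset\partial\Omega$ at positive distance from $\partial\Omega\setminus C$.

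\begin{Thm}\label{thm:main}
Let $\Omega$ be a regular bounded domain, $g=g_\Omega$, $N\ge2$, and let $\Gamma_1,\dots,\Gamma_N\in\R\setminus\{0\}$ be arbitrary.
\begin{enumerate}
\item[a)] Suppose that $N\ge4$, or $\sum_k\Gamma_k\ne0$, or $\partial\Omega$ has a smooth component. Then for every $T>0$ the system \eqref{eq:sys} has infinitely many distinct periodic orbits of minimal period $T$.
\item[b)] In the remaining cases there are nonstationary periodic orbits of arbitrarily small period. If $N=3$, every sufficiently small $T>0$ occurs as a minimal period.
\end{enumerate}
\end{Thm}

Part a) is false for $N=1$, see Section \ref{sec:ex}. When $\sum_k\Gamma_k\neq0$, the proof works for any bounded $\Omega$ and any smooth symmetric $g$ with $h(x)\to\infty$ as $x\to\partial\Omega$. We do not know whether the conclusion of a) holds in the situation of b), that is, for two or three vortices of total vorticity zero in a domain without any smooth boundary component.

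\subsection{Essential sets of critical points}\label{sec:ess}

\begin{Def}
Let $Y$ be an open subset of a Euclidean space and $\zeta\in C^2(Y)$. A compact set $K\subset Y$ is \emph{essential} for $\zeta$ if no orbit of $-\nabla\zeta$ that stays in $K$ for all times meets $\partial K$, and the Conley index of $K$ has nontrivial Alexander--Spanier cohomology with coefficients in $\Z_2$.
\end{Def}

We refer to \cite{Co} for the Conley index. By the product formula, $K_1\times K_2$ is essential for $\zeta_1(y_1)+\zeta_2(y_2)$ if each $K_i$ is essential for $\zeta_i$. By duality \cite{Mc}, $\zeta$ and $-\zeta$ have the same essential sets.

\begin{Ex}\label{ex:ess}
(i) A small closed ball around a nondegenerate critical point is essential. The same is true for an isolated critical point with nonzero Brouwer index.

(ii) Let $\zeta$ be smooth and $K_0$ compact with $\min_{K_0}\zeta<\min_{\partial K_0}\zeta$. If $c$ is a regular value between these numbers, then $K=K_0\cap\{\zeta\le c\}$ is essential, since $(K,\emptyset)$ is an index pair. The analogous statement holds for maxima.
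\end{Ex}

\subsection{Statement of results part 2}\label{sec:res2}

Now let $\Omega$ be any domain and $g\in C^2(\Omega\times\Omega)$ symmetric. We use the notation of \cite{Ge}. Let $\cH$ be the Hamiltonian of $m$ vortices with strengths $\Gamma^1,\dots,\Gamma^m\neq0$, and fix $1\le l\le m$. For $k\le l$ the $k$th vortex is replaced by $N_k\ge2$ vortices with strengths $\Gamma^k_j\ne0$. For $k>l$ we set $N_k=1$ and $\Gamma^k_1=\Gamma^k$. Let $N=\sum_kN_k$. For $a\in\R^{2m}$, let $\hat a\in\R^{2N}$ be the vector in which $a^k$ is repeated $N_k$ times. We assume:
\begin{enumerate}
\item[(B1)] $\cH$ has an essential set $K\subset\cF_m(\Omega)$.
\item[(B2)] $\sum_j\Gamma^k_j=\Gamma^k$ for all $k$.
\end{enumerate}

Let $H^k$ be the Hamiltonian of the $k$th cluster in the whole plane, where $g=0$. For $k\le l$ let $\sigma_k$ be a permutation of the cluster that preserves the strengths, and write $\sigma_k*$ for its action on $\R^{2N_k}$. For $k>l$ let $\sigma_k=\id$. Put $\sigma=(\sigma_1,\dots,\sigma_m)$ and $\tau=2\pi\ord(\sigma)$. On
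\[
X^k=\{u\in H^1(\R/\tau\Z,\R^{2N_k}):\sigma_k*u(\cdot+2\pi)=u\}
\]
we have, for collision-free $u$, the action
\[
\Phi^k(u)=\int_0^\tau\Big(\frac12\sum_j\Gamma^k_j\ska{\dot u_j,Ju_j}-H^k(u)\Big)dt .
\]

For $k\le l$ let $Z^k(t)=e^{\omega_ktJ}Z^k(0)$, with $\omega_k=\pm1/\ord(\sigma_k)$, be a rigidly rotating solution of the whole-plane system that lies in $X^k$. The kernel of the Hessian of $\Phi^k$ at $Z^k$ consists of the solutions in $X^k$ of the linearized equation. It contains $JZ^k$ and the two-dimensional space $D^k$ of translations. Decompose, orthogonally in $L^2$,
\[
X^k=D^k\oplus\R JZ^k\oplus\cN^k\oplus E^k ,
\]
so that the first three summands make up the kernel. The Hessian is a self-adjoint operator with compact resolvent, so it maps $E^k$ isomorphically onto its $L^2$-closure. Hence near $0\in\cN^k$ there is a unique smooth map $\psi^k$ into $E^k$ with $\psi^k(0)=0$ such that $D\Phi^k(Z^k+\xi+\psi^k(\xi))$ vanishes on $E^k$. Set $\zeta^k(\xi)=\Phi^k(Z^k+\xi+\psi^k(\xi))$.
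\begin{enumerate}
\item[(B3)] For $k\le l$, the origin is an isolated critical point of $\zeta^k$, and small closed balls around it are essential.
\end{enumerate}
If $Z^k$ is $\sigma_k$-nondegenerate in the sense of \cite{Ge}, then $\cN^k=\{0\}$ and (B3) holds trivially. Finally let
\[
\cM=\{(e^{\theta_1J}Z^1,\dots,e^{\theta_lJ}Z^l,0,\dots,0):\theta_1,\dots,\theta_l\in\R\}.
\]

\begin{Thm}\label{thm:super}
Assume (B1)--(B3). There is $T_0>0$ such that for every $T\in(0,T_0)$ the $N$-vortex system has at least $l$ distinct periodic orbits of minimal period $T$ of the form
\[
z(t)=\hat a+r\,u(t/r^2),\qquad r=\sqrt{T/\tau},\quad a\in K,\quad\sigma*u(\cdot+2\pi)=u .
\]
As $T\to0$, they satisfy $\nabla\cH(a)=o(r)$ and $\dist(u,\cM)\to0$ in $H^1$.
\end{Thm}

Together with Remark \ref{rem:sym}, which deals with symmetric domains, this contains the main theorem of \cite{Ge}. For $m=1$, topological conditions on the critical point were already used in \cite{BD,BG}. Unlike nondegeneracy, (B1) is known to hold in \emph{every} regular bounded domain for $g=g_\Omega$ when $m=1$, or when $m=2$ and $\Gamma^1\Gamma^2<0$. In these cases $\cH\to-\infty$ at $\partial\cF_m(\Omega)$ by Lemma \ref{lem:green}\,a) and $G>0$, so Example \ref{ex:ess}\,(ii) applies.

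\section{Ansatz and preliminaries}\label{sec:prelim}

Let $\T=\R/2\pi\Z$, and let $H^1_T\subset L^2_T$ be the usual spaces of $T$-periodic functions. The $T$-periodic solutions of \eqref{eq:sys} are the critical points of
\[
\cA(z)=\int_z\lambda-\int_0^TH(z)\,dt,\qquad\lambda=\frac12\sum_k\Gamma_k\ska{dz_k,Jz_k}.
\]
Adding a closed form to $\lambda$, or a constant to $H$, changes $\cA$ by a locally constant function. We write ``const'' for all such terms.

\begin{Lem}\label{lem:conley}
Let $K\subset Y$ be essential for $\zeta$. There is $\eta>0$ such that for every $d\ge0$, every $\varphi\in C^2(Y\times\T^d)$ with $|\nabla_y\varphi-\nabla\zeta|\le\eta$ has at least $d+1$ critical points in $K\times\T^d$.
\end{Lem}

\begin{proof}
By the Arzel\`a--Ascoli theorem there is $\eta>0$ such that no curve $y:\R\to K$ with $|\dot y+\nabla\zeta(y)|\le\eta$ meets $\partial K$. Thus $K\times\T^d$ is an isolating neighbourhood for the negative gradient flows of $(1-s)\zeta+s\varphi$, $0\le s\le1$.

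The cohomology of the index is a module over $H^*(K\times\T^d)$. We use two standard facts \cite{CZ,Fl,DGU}. First, the property that some product of $d$ classes of positive degree acts nontrivially on this module is invariant under continuation. Second, for a gradient flow this property forces at least $d+1$ critical points. For $s=0$ the module is the tensor product of the nonzero cohomology of the index of $K$ with $H^*(\T^d)$. The product of the $d$ generators of $H^1(\T^d)$ acts nontrivially on it.
\end{proof}

We shall deal with functions of several variables. Each variable ranges over a torus, an open subset of a Euclidean space, or an open subset of a closed subspace $E\subset H^1_T$. We write $\bar E$ for the $L^2$-closure of $E$ and $B_\rho$ for the open ball of radius $\rho$ around $0$ in $E$. Gradients are taken with respect to the Euclidean and the $L^2$ scalar products. A $C^1$ function $f$ is \emph{admissible} if $\nabla f$ exists and is of class $C^1$, where loops are measured in $H^1$ and gradients in $L^2$. We set
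\[
[f]=\sup\big(\|\nabla f\|+\|D\nabla f\|\big).
\]

The action is admissible. Since $H^1_T\subset L^\infty$, so is any integral $\int_0^Tp(t,\cdot)\,dt$ whose integrand depends in a $C^2$ way on the values of the variables. Its seminorm $[\,\cdot\,]$ is controlled by the first and second derivatives of $p$ in these variables. \emph{No derivative with respect to $t$ is needed}, so fast oscillations in $t$ do no harm.

A \emph{chart} is a diffeomorphism $\Theta$ onto a bounded open set of loops with values in a compact subset of the configuration space. We require $D\Theta$ to be bounded, and to extend to an $L^2$-bounded operator that depends in a $C^1$ way, with uniform bounds, on the base point. The maps used below have this property, because they are composed of smooth finite-dimensional families of loops and smooth superposition operators. From $\nabla(P\circ\Theta)=(D\Theta)^*(\nabla P\circ\Theta)$ we get
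\begin{equation}\label{eq:chart}
[P\circ\Theta]\le C_\Theta[P].
\end{equation}
If $P$ depends on further angles, this holds with a constant independent of their number.

\begin{Def}
Let $\cU\subset H^1_T$ be a bounded open set of loops with values in a fixed compact subset of $\cF_N(\Omega)$. We call $\cU$ \emph{robust} if there is $\eta>0$ with the following property: for every $d\ge0$ and every admissible $P$ on $\cU\times\T^d$ with $[P]\le\eta$, the function $\cA+P$ has a critical point in $\cU\times\T^d$. We call $\cU$ \emph{nonstationary} if the diameters of the images of its loops are bounded away from zero.
\end{Def}

Taking $d=0$ and $P=0$ shows that a robust set contains a $T$-periodic solution. The next lemma is the Lyapunov--Schmidt reduction with uniform constants.

\begin{Lem}\label{lem:LS}
Let $f(y,v)$ be admissible, where $v\in B_\rho\subset E$ and $y$ stands for all other variables. Suppose $[f]\le C_0$, and suppose there are isomorphisms $L_y:E\to\bar E$ such that, for all $(y,v)$,
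\[
\|L_y^{-1}\|\le C_0,\qquad\|L_y^{-1}\nabla_vf(y,0)\|\le\frac\rho4,\qquad\|\id-L_y^{-1}D_v\nabla_vf(y,v)\|\le\frac12 .
\]
Then $\nabla_vf(y,\cdot)$ has a unique zero $v^*(y)\in B_\rho$, and $\|v^*(y)\|\le2C_0\|\nabla_vf(y,0)\|$. The reduced function $\varphi(y)=f(y,v^*(y))$ is admissible, with $\nabla\varphi(y)=\nabla_yf(y,v^*(y))$ and $[\varphi]\le C_0(1+2C_0^2)$. Its critical points correspond to those of $f$.
\end{Lem}

\begin{proof}
The map $v\mapsto v-L_y^{-1}\nabla_vf(y,v)$ has Lipschitz constant $\frac12$ on $B_\rho$ and maps $\overline{B_{\rho/2}}$ into itself. This gives $v^*$ and its bound. By the implicit function theorem $v^*$ is $C^1$, with $Dv^*=-(D_v\nabla_vf)^{-1}D_y\nabla_vf$ of norm at most $2C_0^2$. The rest follows from the chain rule.
\end{proof}

\begin{Lem}\label{lem:crit}
Let $Y$ be open in a Euclidean space and let $f_0(y,v)$ be admissible near $Y\times\{0\}$. Assume that for all $y\in Y$ we have $\nabla_vf_0(y,0)=0$ and $D_v\nabla_vf_0(y,0):E\to\bar E$ is an isomorphism. Let $K$ be essential for $\zeta=f_0(\cdot,0)$, and let $Y'$ be open with $K\subset Y'\Subset Y$. Then for every small $\rho>0$ there are $\eta,C>0$ with the following properties.
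\begin{enumerate}
\item[a)] Let $d\ge0$ and let $P$ be admissible on $Y'\times\T^d\times B_\rho$ with $[P]\le\eta$. Then Lemma \ref{lem:LS} applies to $f_0+P$, we have $\|v^*\|+|\nabla_y\varphi-\nabla\zeta|\le C[P]$, and $\varphi$ has at least $d+1$ critical points in $K\times\T^d$.
\item[b)] Let $\Theta$ be a chart on $Y'\times\T^e\times B_\rho$ such that $\cA\circ\Theta=\mathrm{const}+\kappa(f_0+P_0)$ with $\kappa\neq0$ and $[P_0]\le\eta/2$. Then the image of $\Theta$ is robust.
\end{enumerate}
\end{Lem}

\begin{proof}
Take $L_y=D_v\nabla_vf_0(y,0)$. Since $\overline{Y'}$ is compact, for small $\rho$ the derivative $D\nabla f_0$ is bounded on $Y'\times B_\rho$, and $\|\id-L_y^{-1}D_v\nabla_vf_0\|\le\frac14$ there. So Lemma \ref{lem:LS} applies if $[P]$ is small, and it gives $\|v^*\|\le C[P]$. The formula for $\nabla\varphi$ gives the second estimate, and Lemma \ref{lem:conley} gives the critical points. No constant depends on $d$.

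For b), apply a) to $P_0+\kappa^{-1}P\circ\Theta$ with the torus $\T^{e+d}$, and use \eqref{eq:chart}.
\end{proof}

\section{Proof of Theorem \ref{thm:super}}\label{sec:super}

The main difference from \cite{Ge} is that the position $a$ of the clusters is kept as an unscaled variable. For $k>l$ let $E^k\subset X^k$ consist of the functions of mean zero. There $\Phi^k$ is a quadratic form whose gradient is an isomorphism $E^k\to\bar E^k$. For $\theta\in\T^l$ and small $\xi^k\in\cN^k$, $v^k\in E^k$ put
\[
u^k=e^{\theta_kJ}\big(Z^k+\xi^k+\psi^k(\xi^k)+v^k\big)\quad(k\le l),\qquad u^k=v^k\quad(k>l),
\]
and $z(t)=\hat a+ru(t/r^2)$.

These are coordinates on an open subset of the space of $T$-periodic loops with $\sigma*z(\cdot+2\pi r^2)=z$. Indeed, $a^k$ is given by the projection onto translations. The angle $\theta_k$ is determined by $\ska{e^{-\theta_kJ}u^k,JZ^k}_{L^2}=0$ and $\ska{e^{-\theta_kJ}u^k,Z^k}_{L^2}>0$. The remaining coordinates are then obtained by projection. Since $H$ and $\lambda$ are invariant under $\sigma$, critical points of $\cA$ on this space solve \eqref{eq:sys}.

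The function $F(z)=H(z)-\sum_kH^k(z^k)$ is $C^2$ near the points $\hat a$ with $a\in\cF_m(\Omega)$, and $F(\hat a)=\cH(a)$ by (B2). Each $H^k$ is invariant under rigid motions and changes by a constant under scaling. Therefore
\[
r^{-2}\cA(z)=\mathrm{const}+f_0+P_r,
\]
where
\[
f_0=\sum_{k=1}^m\Phi^k(u^k)-\tau\cH(a),\qquad P_r=-\int_0^\tau\big(F(\hat a+ru)-F(\hat a)\big)\,dt,
\]
and $f_0$ does not depend on $\theta$. We have $[P_r]\to0$ as $r\to0$, for $a$ in a compact neighbourhood of $K$. For derivatives in $a$ this follows from the uniform continuity of $DF$ and $D^2F$, and any derivative in $u$ produces a factor $r$.

With $y=(a,\xi)$, the function $f_0$ satisfies the assumptions of Lemma \ref{lem:crit}, and
\[
\zeta(a,\xi)=\sum_{k\le l}\zeta^k(\xi^k)-\tau\cH(a).
\]
By (B1) and (B3), the product of $K$ with small closed balls in the spaces $\cN^k$ is essential for $\zeta$. We take the balls so small that they contain no critical point of $\zeta^k$ other than $0$. For $Y'$ we take the product of a neighbourhood of $K$ with slightly larger open balls. For small $r$ we obtain a reduced function $\varphi(a,\xi,\theta)$ on $Y'\times\T^l$.

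It remains to count orbits. Put $\omega=(\omega_1,\dots,\omega_l)$ and
\[
\varrho_k(s)v=e^{-\omega_ksJ}v(\cdot+s),
\]
with $\omega_k=0$ for $k>l$. These isometries fix $Z^k$ and preserve $\Phi^k$, $\cN^k$ and $E^k$, so they commute with $\psi^k$. Thus the shift $u\mapsto u(\cdot+s)$ is given in our coordinates by
\[
(a,\xi,\theta,v)\mapsto(a,\varrho(s)\xi,\theta+s\omega,\varrho(s)v).
\]
Uniqueness of $v^*$ yields $\varphi(a,\varrho(s)\xi,\theta+s\omega)=\varphi(a,\xi,\theta)$. In particular, $\omega\cdot\nabla_\theta\varphi=0$ wherever $\nabla_\xi\varphi=0$.

We have $s\omega=0$ in $\T^l$ if and only if $s\in\tau\Z$. So all our loops have minimal period $T$, and $\{s\omega:s\in\R\}$ is a circle subgroup of $\T^l$. Choose a subtorus $\T'\cong\T^{l-1}$ such that $\T^l$ is the direct product of $\T'$ and this circle. By Lemma \ref{lem:crit}\,a), the restriction of $\varphi$ to $\theta\in\T'$ has at least $l$ critical points in the essential set. By the previous paragraph they are critical points of $\varphi$. They lie on distinct orbits, since each orbit under time shifts meets $\{\theta\in\T'\}$ exactly once.

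At these points $v\to0$ and $\nabla\zeta(a,\xi)\to0$ as $r\to0$. Hence $\xi\to0$ and $\dist(u,\cM)\to0$. In particular $\int_0^\tau u\,dt\to0$. Criticality in $a$ then gives, for unit vectors $e\in\R^{2m}$,
\[
0=\int_0^\tau DF(\hat a+ru)\hat e\,dt=\tau D\cH(a)e+rD^2F(\hat a)\Big[\int_0^\tau u\,dt,\hat e\Big]+o(r),
\]
so that $\nabla\cH(a)=o(r)$. \qed

\begin{Rem}\label{rem:sym}
Suppose that a connected Lie group of rigid motions preserves $\Omega$ and $g$. Then in (B1) it suffices that $K$ is essential for the restriction of $\cH$ to an affine subspace $S$ that is transversal to the group orbits along $K$. Indeed, a motion acts in our coordinates by moving $a$, adding its angle to each $\theta_k$, and rotating $v^k$ for $k>l$. So $\varphi$ is locally invariant, and critical points of its restriction to $a\in S$ are critical points of $\varphi$.

In cases (ii)--(iv) of assumption (A1$'$) of \cite{Ge}, the kernel of $\nabla^2\cH(\alpha)$ at the given equilibrium $\alpha$ is the tangent space of its orbit. So we may take $S=\alpha+(\ker\nabla^2\cH(\alpha))^\perp$. In all cases of (A1$'$), the estimate $\nabla\cH(a)=o(r)$ gives $a=\alpha+o(r)$, which is the asymptotic behaviour obtained in \cite{Ge}.
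\end{Rem}

\section{Adding a fast vortex}\label{sec:add}

From now on $g$ is smooth. Consider $m\ge1$ vortices with strengths $\Gamma_1,\dots,\Gamma_m$, Hamiltonian $\cH$, one-form $\lambda_m$ and action $\cA_m$. We pass to $m+1$ vortices, with Hamiltonian $H$ and action $\cA$, in one of two ways.
\begin{enumerate}
\item[(S)] \emph{Splitting.} One vortex, say the last, is replaced by two vortices $z',z''$ with nonzero strengths $\Gamma'+\Gamma''=\Gamma_m$.
\item[(W)] \emph{A vortex at the wall.} Here $\Omega$ is regular and bounded, $g=g_\Omega$, and $C$ is a smooth component of $\partial\Omega$. A vortex $z'$ of arbitrary strength $\Gamma'\ne0$ is added.
\end{enumerate}
We denote by $x\in\cF_m(\Omega)$ the old vortices. In case (S), $x_m=(\Gamma'z'+\Gamma''z'')/\Gamma_m$.

\begin{Thm}\label{thm:add}
Let $T>0$ and let $\cU\subset H^1_T$ be robust for the $m$-vortex system. For every large integer $n$ the $(m+1)$-vortex system has a nonstationary robust set $\cU_n\subset H^1_T$ whose loops have the following properties.
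\begin{enumerate}
\item[a)] The component $x$ is within uniform distance $O(1/n)$ of a loop in $\cU$.
\item[b)] In case (S), $z'-z''$ has size of order $n^{-1/2}$ and winds $n$ times around $0$. In case (W), $z'$ has distance of order $1/n$ from $C$ and travels $n$ times along $C$.
\item[c)] If $\cU$ is nonstationary and $n$ is a large prime, the minimal period is $T$.
\end{enumerate}
\end{Thm}

For $\sigma=\id$, Lemma \ref{lem:crit}\,b) shows that the sets of loops used in Section \ref{sec:super} are robust. So the solutions of Theorem \ref{thm:super} can be split further, any number of times.

In this section and the next, $O(\delta^k)$ denotes $\delta^k$ times a function that is smooth in the coordinates and in $\delta$, including $\delta=0$. We identify $\R^2$ with $\C$. For $\gamma\neq0$ we put
\begin{equation}\label{eq:polar}
w_\gamma(I,\theta)=\sqrt{2I/|\gamma|}\;e^{-\mathrm i\sgn(\gamma)\theta},\qquad\text{so that}\qquad\frac\gamma2\ska{dw_\gamma,Jw_\gamma}=I\,d\theta .
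\end{equation}

\begin{Lem}\label{lem:coord}
Let $V\Subset\cF_m(\Omega)$ be open. In both cases there is $c\neq0$ such that for small $\delta>0$ there are coordinates $(x,I,\theta)\in V\times(\frac12,2)\times\T$ on an open subset of $\cF_{m+1}(\Omega)$ in which
\[
\lambda=\lambda_m+\delta^2I\,d\theta+\text{a closed form},\qquad H=\mathrm{const}+\cH(x)+c\log I+O(\delta^2).
\]
\end{Lem}

\begin{proof}
(S) Write
\[
z'=x_m+\frac{\Gamma''}{\Gamma_m}w,\qquad z''=x_m-\frac{\Gamma'}{\Gamma_m}w,\qquad\gamma=\frac{\Gamma'\Gamma''}{\Gamma_m}.
\]
Then $\lambda=\lambda_m+\frac\gamma2\ska{dw,Jw}$ and $H=-\frac{\Gamma'\Gamma''}\pi\log|w|+F(x,w)$, where $F$ is smooth near $w=0$ and $F(x,0)=\cH(x)$. Moreover $\nabla_wF(x,0)=0$, because every term linear in $w$ is proportional to $\Gamma'(z'-x_m)+\Gamma''(z''-x_m)=0$. Now put $w=\delta w_\gamma(I,\theta)$. This gives the claim with $c=-\Gamma'\Gamma''/2\pi$.

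(W) Let $\varepsilon(y)=\dist(y,C)$. We first show that $G(x,y)$, for $x\ne y$, and $h(y)+\frac1{2\pi}\log(2\varepsilon(y))$ are smooth up to $y\in C$ and vanish there.

Let $D$ be the component of the complement of $C$ in the Riemann sphere that contains $\Omega$. A Riemann map $f$ from $D$ to the unit disc extends to a diffeomorphism of the closures \cite[Chapter 3]{Po}. For the domain $D$ our claim follows from
\[
G_D(x,y)=-\frac1{2\pi}\log\Big|\frac{f(x)-f(y)}{1-f(x)\overline{f(y)}}\Big|,\qquad h_D=-\frac1{2\pi}\log\frac{1-|f|^2}{|f'|}.
\]
The difference $k=G_D-G_\Omega$ is symmetric and harmonic in each variable. The function $k(\cdot,y)$ has boundary values $0$ on $C$ and $G_D(\cdot,y)$ on $\partial\Omega\setminus C$. So $k$ is bounded as long as $y$ stays away from $\partial\Omega\setminus C$. Transport $k$ by $f$ and extend it by odd reflection across the unit circle in each variable. The extension is locally bounded and separately harmonic, hence smooth. Since $G=G_D-k$ and $h(y)=h_D(y)+k(y,y)$, the claim holds for $\Omega$.

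Let $\ell$ be the length of $C$, and let $s$ be the arclength parameter of the point of $C$ nearest to $z'$. Near $C$ the area element is $(1-\varkappa(s)\varepsilon)\,d\varepsilon\,ds$, where $\varkappa$ is the signed curvature. Set
\[
\theta=\pm\frac{2\pi s}\ell,\qquad\delta^2I=\frac{|\Gamma'|\ell}{2\pi}\Big(\varepsilon-\frac12\varkappa(s)\varepsilon^2\Big).
\]
For one choice of the sign, $d(\delta^2I\,d\theta)=d(\lambda-\lambda_m)$. Furthermore $\varepsilon=\frac{2\pi}{|\Gamma'|\ell}\,\delta^2I\,(1+O(\delta^2))$. Inserting this into
\[
H=\cH(x)+2\Gamma'\sum_k\Gamma_kG(x_k,z')-\Gamma'^2h(z')
\]
gives the assertion with $c=\Gamma'^2/2\pi$.
\end{proof}

Next we average over the fast angle. We write $\ska Q$ for the mean of $Q$ over $\theta$.

\begin{Lem}\label{lem:avg}
Let $x$ range over an open set with a constant symplectic form $d\lambda_0$, and consider the symplectic form $d(\lambda_0+\mu I\,d\theta)$. Let
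\[
H_\delta=H_0(x)+c\log I+\delta^2B(x,I,\delta)+\delta^kQ(x,I,\theta,\delta),
\]
where $k\ge2$, $c\ne0$, and all functions are smooth up to $\delta=0$. Assume that either $\mu=\delta^2$, or $\mu=1$ and $H_0=0$. Then on any relatively compact open subset there is, for small $\delta$, a symplectic embedding $\Psi=\id+O(\delta^k)$ with
\[
H_\delta\circ\Psi=H_0+c\log I+\delta^2B+\delta^k\ska Q+O(\delta^{k+2}).
\]
\end{Lem}

\begin{proof}
Absorbing $\delta^{k-2}\ska Q$ into $B$, we may assume $\ska Q=0$. Let $\chi$ be the function of mean zero with $\partial_\theta\chi=IQ/c$, and let $\cX$ be the Hamiltonian vector field of $\mu\chi$. Its $I$- and $\theta$-components are $-\partial_\theta\chi$ and $\partial_I\chi$, and its $x$-component is $\mu$ times a smooth field. Hence $\cX(c\log I)=-Q$ and $\cX H_\delta=-Q+O(\delta^2)$. The flow $\Psi_s$ of $\delta^k\cX$ equals $\id+O(\delta^k)$ for $0\le s\le1$, and
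\[
H_\delta\circ\Psi_1=H_\delta+\delta^k\int_0^1(\cX H_\delta)\circ\Psi_s\,ds=H_\delta-\delta^kQ+O(\delta^{k+2}).\qedhere
\]
\end{proof}

For the fast variables we make the ansatz
\begin{equation}\label{eq:ansatz}
I=1+\delta^2b(t),\qquad\theta=\frac c{\delta^2}\,t+\vartheta+\phi(t),\qquad\delta^2=\frac{|c|T}{2\pi n}.
\end{equation}
Here $\vartheta\in\T$, the functions $b,\phi\in H^1_T$ are real-valued, and $\phi$ has mean zero. The angle $\theta$ makes $n$ turns in time $T$. A direct computation gives
\begin{equation}\label{eq:fast}
\int_0^T\big(\delta^2I\dot\theta-c\log I\big)\,dt=cT+\delta^4\int_0^T\Big(b\dot\phi+\frac c2b^2+O(\delta^2)\Big)dt ,
\end{equation}
where the remainder depends only on $b$ and $\delta$. The quadratic form $\int_0^T(b\dot\phi+\frac c2b^2)\,dt$ has the gradient
\[
L(b,\phi)=(\dot\phi+cb,\,-\dot b).
\]
This is an isomorphism from $E=\{(b,\phi)\in H^1_T:\int_0^T\phi\,dt=0\}$ onto $\bar E$. Indeed, the second component determines $b$ up to a constant, the mean of the first component fixes this constant, and then $\phi$ is determined.

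\begin{proof}[Proof of Theorem \ref{thm:add}]
Choose $V$ so that it contains a compact set in which all loops of $\cU$ take their values. Apply Lemma \ref{lem:coord}, and then Lemma \ref{lem:avg} with $\mu=\delta^2$, first for $k=2$ and then for $k=4$. On a neighbourhood of that compact set times $\{I=1\}$, the Hamiltonian becomes
\[
\mathrm{const}+\cH(x)+c\log I+\delta^2B(x,I,\delta)+O(\delta^6).
\]
The new coordinates differ from those of Lemma \ref{lem:coord} by $O(\delta^2)$.

In these coordinates, \eqref{eq:ansatz} defines a chart $\Theta$ on the set of $(x,\vartheta,v)\in\cU\times\T\times B_\rho$, where $v=(b,\phi)$. We fix $\rho$ so large that
\[
\|L^{-1}(\partial_IB(x,1,0),0)\|\le\rho/8\qquad\text{for all }x\in\cU,
\]
and then take $n$ large. Let $\cU_n$ be the image of $\Theta$. Properties a) and b) hold by construction, and b) shows that $\cU_n$ is nonstationary.

By \eqref{eq:fast},
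\[
\cA\circ\Theta=\mathrm{const}+\cA_m(x)-\delta^2\int_0^TB(x,1,\delta)\,dt+\delta^4(S_0+S_1),
\]
where
\[
S_0=\int_0^T\Big(b\dot\phi+\frac c2b^2-\partial_IB(x,1,0)\,b\Big)dt,\qquad[S_1]\le C\delta .
\]
Let $P$ be admissible on $\cU_n\times\T^d$. By \eqref{eq:chart} there is $\eta_n>0$, independent of $d$, such that $[P]\le\eta_n$ implies $[\delta^{-4}P\circ\Theta]\le\delta$. We have $D_v\nabla_vS_0=L$, and $[S_0]$ is bounded independently of $n$. So for large $n$, Lemma \ref{lem:LS} applies to
\[
f=S_0+S_1+\delta^{-4}P\circ\Theta
\]
with a constant $C_0$ independent of $n$, $d$ and $P$. Let $\varphi$ be the reduced function on $\cU\times\T^{d+1}$.

The other terms of $\cA\circ\Theta$ do not depend on $v$. Therefore the critical points of $\cA+P$ correspond to those of $\cA_m+\tilde P$, where
\[
\tilde P=-\delta^2\int_0^TB(x,1,\delta)\,dt+\delta^4\varphi,\qquad[\tilde P]\le C\delta^2 .
\]
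Since $\cU$ is robust, such a critical point exists once $n$ exceeds a bound that does not depend on $d$ or $P$. Thus $\cU_n$ is robust.

To prove c), suppose that a loop in $\cU_n$ has period $T/k$ with an integer $k\ge2$. By b), $k$ divides $n$, so $k=n$. Its component $x$ is then $T/n$-periodic and lies within $C/n$ of some $\tilde x\in\cU$. Since $\cU$ is bounded in $H^1_T$, we have $|\tilde x(t)-\tilde x(t')|\le C|t-t'|^{1/2}$. Hence the images of $x$ and of $\tilde x$ have diameter at most $Cn^{-1/2}$. For large $n$ this is impossible if $\cU$ is nonstationary.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We need robust sets from which to start. Let $\partial,\bar\partial$ be the Wirtinger derivatives, and put
\[
\Lambda(a)=\partial_x^2\bar\partial_y^2g(x,y)\big|_{x=y=a}.
\]

\begin{Lem}\label{lem:green}
Let $\Omega$ be regular and bounded, $g=g_\Omega$ and $R=\diam\Omega$. Then:
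\begin{enumerate}
\item[a)] $h(a)\to\infty$ as $a\to\partial\Omega$;
\item[b)] $\nabla_x\nabla_yg(a,a)[q,q]\ge|q|^2/(2\pi R^2)$ for all $a\in\Omega$ and $q\in\R^2$;
\item[c)] $\Lambda(a)\ge e^{4\pi h(a)}/(4\pi R^2)$ for all $a\in\Omega$.
\end{enumerate}
\end{Lem}

\begin{proof}
a) The value $h(a)$ is the integral of $-\frac1{2\pi}\log|\cdot-a|$ against the harmonic measure at $a$. The integrand is bounded below. As $a$ tends to a regular boundary point, the measure converges weakly to the Dirac mass at that point.

b) Let $B\supset\Omega$ be the disc of radius $R$ around $a$. For $f\in C_c^\infty(\Omega)$ the quantity
\[
\iint G_\Omega(x,y)f(x)f(y)\,dx\,dy=\sup_{u\in H^1_0(\Omega)}\int\big(2fu-|\nabla u|^2\big)
\]
increases with the domain. So the smooth kernel $g_\Omega-g_B=G_B-G_\Omega$ is positive semidefinite. Let $f$ approximate the derivative in direction $q$ of the Dirac mass at $a$. This gives $\nabla_x\nabla_yg_\Omega(a,a)[q,q]\ge\nabla_x\nabla_yg_B(a,a)[q,q]$. The right-hand side equals $|q|^2/(2\pi R^2)$, because $g_B(x,y)=-\frac1{2\pi}\log|R-(x-a)\overline{(y-a)}/R|$.

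c) Let $K_\Omega$ be the Bergman kernel. We use the Schiffer--Suita formula $K_\Omega(x,y)=4\partial_x\bar\partial_yg(x,y)$, see \cite{Su}, and B\l ocki's theorem $\pi K_\Omega(a,a)\ge e^{4\pi h(a)}$, see \cite{Bl}. Both hold in every bounded domain. Expanding $K_\Omega$ in an orthonormal basis gives
\[
4\Lambda(a)=\sup\{|f'(a)|^2:f\text{ holomorphic},\ \|f\|_{L^2(\Omega)}\le1\}.
\]
Choose $f_0$ of norm one with $|f_0(a)|^2=K_\Omega(a,a)$, and take $f(z)=(z-a)f_0(z)/R$.
\end{proof}

\begin{Lem}\label{lem:one}
Let $\Omega$ be bounded and $g$ smooth with $h\to\infty$ at $\partial\Omega$. For every $\Gamma\ne0$ and every $T>0$, the one-vortex system has a nonstationary robust set in $H^1_T$.
\end{Lem}

\begin{proof}
Every regular level set of $h$ is a finite union of closed orbits. Such an orbit has period $|\Gamma|^{-1}\oint ds/|\nabla h|$. By the coarea formula, the integral over all regular levels of the sum of these periods is at most $|\Omega|/|\Gamma|$. By Sard's theorem there is therefore a closed orbit $C_0$ of period less than $T$.

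This orbit belongs to a family of nested closed orbits $C_e\subset\{h=e\}$ with periods $p(e)$. Follow the family from $C_0$ outwards as far as possible, so that all its members enclose $C_0$. There are two cases.

If $e$ is unbounded along the family, then $\int p(e)\,de<\infty$ gives $\inf p=0$.

Otherwise the curves stay in a compact subset of $\Omega$. Then $|\nabla h|$ is not bounded away from zero on them, since otherwise the flow of $\nabla h/|\nabla h|^2$ would continue the family. So there are points on curves $C_{e_j}$ that converge to an equilibrium. If the periods $p(e_j)$ were bounded, continuous dependence on initial values would give $\diam C_{e_j}\to0$. This is impossible, because $C_{e_j}$ encloses $C_0$. Hence $\sup p=\infty$.

In both cases there are an integer $k\ge1$ and two members of the family whose periods lie strictly on opposite sides of $T/k$. Introduce action-angle variables $(I,\theta)$ near the closed annulus $I_1\le I\le I_2$ between them. Then $\lambda-I\,d\theta$ is closed and $H=\mathcal K(I)$, with $|\mathcal K'|=2\pi/p$. For a suitable sign in $\nu=\pm2\pi k/T$, the function $\nu-\mathcal K'$ has opposite signs at $I_1$ and $I_2$.

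Put $I=y+b(t)$ and $\theta=\nu t+\vartheta+\phi(t)$, where now both $b$ and $\phi$ have mean zero. Up to a constant the action is
\[
f_0(y,b,\phi)=\int_0^T\big(\nu y+b\dot\phi-\mathcal K(y+b)\big)\,dt .
\]
Its gradient in $v=(b,\phi)$ vanishes at $v=0$. The linearization there is $(b,\phi)\mapsto(\dot\phi-\mathcal K''(y)b,-\dot b)$, which is an isomorphism between the spaces of functions of mean zero. The interval $[I_1,I_2]$ is essential for $\zeta(y)=T(\nu y-\mathcal K(y))$, since $\zeta'$ has opposite signs at its end points. Lemma \ref{lem:crit}\,b) with $P_0=0$ gives a robust set. It is nonstationary because its loops wind around the annulus.
\end{proof}

If the total vorticity is zero, we start instead from a small rotating triple. The whole-plane motion of three such vortices is classical \cite{Ro}, but the triple violates (B2). Its position in $\Omega$ turns out to be governed by $\Lambda$ rather than by $h$.

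\begin{Lem}\label{lem:three}
Let $\Omega$ be regular and bounded, $g=g_\Omega$, $N=3$ and $\Gamma_1+\Gamma_2+\Gamma_3=0$. For every $T>0$ there is a nonstationary robust set in $H^1_T$.
\end{Lem}

\begin{proof}
\emph{Step 1: coordinates.} On $\R^3$ consider the bilinear form $(\alpha|\beta)=\sum_j\Gamma_j\alpha_j\beta_j$. The vectors $e=(1,1,1)$ and $\alpha=(\Gamma_2,-\Gamma_1,0)$ satisfy
\[
(e|e)=(e|\alpha)=0,\qquad\gamma:=(\alpha|\alpha)=-\Gamma_1\Gamma_2\Gamma_3\ne0,
\]
and the $\alpha_j$ are pairwise distinct. Choose $\beta$ with $(e|\beta)=1$. Since $\sum_{j<k}\Gamma_j\Gamma_k=-\frac12\sum_j\Gamma_j^2\neq0$, we can add a multiple of $\alpha$ to $\beta$ so that
\begin{equation}\label{eq:beta}
\sum_{j<k}\Gamma_j\Gamma_k\frac{\beta_j-\beta_k}{\alpha_j-\alpha_k}=0 .
\end{equation}
Adding multiples of $e$, first to $\alpha$ and then to $\beta$, we also arrange $(\alpha|\beta)=(\beta|\beta)=0$. This affects none of the previous relations.

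With $w=w_\gamma(I,\theta)$ from \eqref{eq:polar}, introduce the coordinates $x=(a,q)\in\Omega\times\C$ and $(I,\theta)$ by
\[
z_j=a+\delta\alpha_jw+\delta^2\beta_jq,\qquad j=1,2,3.
\]
We let $x$ vary in a large relatively compact set and take $\delta$ small. Up to an exact form,
\[
\lambda=\delta^2\big(\ska{da,Jq}+I\,d\theta\big).
\]

\emph{Step 2: expansion of $H$.} We have
\[
\log|z_j-z_k|=\mathrm{const}+\frac12\log I+\operatorname{Re}\log\Big(1+\frac{\beta_j-\beta_k}{\alpha_j-\alpha_k}\,\frac{\delta q}w\Big).
\]
By \eqref{eq:beta}, the terms linear in $\delta q/w$ cancel in $H$. So the logarithmic part of $H$ equals
\[
\mathrm{const}+c\log I+\delta^2Q(q,I,\theta,\delta),\qquad c=\frac1{4\pi}\sum_j\Gamma_j^2>0 .
\]
Here $\delta^2Q$ is the real part of a power series in $\delta q/w$ that starts with the quadratic term. Thus $\ska Q=0$, $Q$ is independent of $a$, and $Q$ and its derivatives in $I$ and $\theta$ are $O(|q|^2)$.

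For the regular part, note that
\[
\sum_j\Gamma_j=0,\qquad\sum_j\Gamma_j(z_j-a)=\delta^2q,\qquad\sum_j\Gamma_j(z_j-a)^2=\delta^2\gamma w^2 .
\]
For a harmonic function $\psi$, Taylor's formula therefore gives $\sum_j\Gamma_j\psi(z_j)=\delta^2\mathcal D\psi(a)+O(\delta^3)$, where
\[
\mathcal D=q\partial+\bar q\bar\partial+\frac\gamma2\big(w^2\partial^2+\bar w^2\bar\partial^2\big).
\]
Apply this to both variables of $g$. We get $-\sum_{j,k}\Gamma_j\Gamma_kg(z_j,z_k)=\delta^4F$ with $F$ smooth up to $\delta=0$ and $F|_{\delta=0}=-\mathcal D_x\mathcal D_yg(a,a)$. Since $|w|^2=2I/|\gamma|$,
\[
\ska F\big|_{\delta=0}=-\nabla_x\nabla_yg(a,a)[q,q]-2I^2\Lambda(a).
\]

\emph{Step 3: averaging.} Apply Lemma \ref{lem:avg} with $\mu=1$ and $k=2$ to $c\log I+\delta^2Q$. Let $\Psi$, $\chi$ and $\cX$ be as in its proof. Since $\cX(c\log I)=-Q$, expanding the flow to second order gives
\[
H\circ\Psi=\mathrm{const}+c\log I+\delta^4\Big(F+\frac12\cX Q\Big)+O(\delta^6).
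\]
Both $Q$ and $\chi$ are independent of $a$. Hence $\cX Q=\partial_I\chi\,\partial_\theta Q-\partial_\theta\chi\,\partial_IQ$, which is $O(|q|^4)$ and independent of $a$. A second application of Lemma \ref{lem:avg}, with $k=4$, turns the Hamiltonian into
\[
\mathrm{const}+c\log I+\delta^4W(x,I)+O(\delta^5),
\]
where
\[
W(a,q,1)=-2\Lambda(a)-\nabla_x\nabla_yg(a,a)[q,q]+O(|q|^4).
\]
By Lemma \ref{lem:green}, the set $V_0=\{\Lambda\le\min\Lambda+1\}$ is compact. For some $q_0>0$ the same lemma gives
\[
W(a,q,1)\le-2\Lambda(a)-\frac{|q|^2}{4\pi R^2}\qquad\text{on }K_0=V_0\times\{|q|\le q_0\},
\]
with equality for $q=0$. So the maximum of $W(\cdot,1)$ on $K_0$ exceeds its maximum on $\partial K_0$. By Example \ref{ex:ess}\,(ii), $K_0$ contains an essential set for $-TW(\cdot,1)$.

\emph{Step 4: the action.} In the averaged coordinates use the ansatz \eqref{eq:ansatz}, together with $x=y+\delta(\tilde a,\tilde q)$, where $y$ is constant and $\tilde a,\tilde q\in H^1_T$ have mean zero. By \eqref{eq:fast}, the action equals $\mathrm{const}+\delta^4(f_0+P_0)$, where $[P_0]\le C\delta$ and
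\[
f_0=\int_0^T\Big(\ska{\dot{\tilde a},J\tilde q}+b\dot\phi+\frac c2b^2\Big)dt-TW(y,1).
\]
The gradient of $f_0$ in $v=(\tilde a,\tilde q,b,\phi)$ is the isomorphism $v\mapsto(-J\dot{\tilde q},-J\dot{\tilde a},L(b,\phi))$. For large $n$, Lemma \ref{lem:crit}\,b) gives a robust set. It is nonstationary because $z_1-z_2$ is bounded away from $0$ and winds around it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Among three nonzero numbers two have the same sign, and their sum is nonzero. So every system of at least three vortices arises by a splitting (S) from a system with one vortex fewer and the same total vorticity. The same is true for two vortices with $\Gamma_1+\Gamma_2\ne0$.

a) Fix $T>0$. We reach the given system as follows.
\begin{itemize}
\item If $\sum_k\Gamma_k\neq0$, we start from one vortex and make $N-1$ steps (S).
\item If $\sum_k\Gamma_k=0$ and $N\ge4$, we start from three vortices of total vorticity zero and make $N-3$ steps (S).
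\item If $\partial\Omega$ has a smooth component, we start from one vortex and make $N-1$ steps (W).
\end{itemize}
In each case there is at least one step. By Lemmas \ref{lem:green}, \ref{lem:one} and \ref{lem:three}, the initial system has a nonstationary robust set in $H^1_T$. By Theorem \ref{thm:add}, so has each subsequent system. In the last step we let $n$ run through the large primes. Each set $\cU_n$ contains a solution of minimal period $T$. These solutions lie on distinct orbits, because their winding numbers over one minimal period differ.

b) Let $N=3$ and $\sum_k\Gamma_k=0$. The system arises by splitting one of two vortices with strengths $\pm\Gamma$. As noted after Theorem \ref{thm:super}, (B1) holds for these two vortices. The rotating pair satisfies (B3) with $\cN^1=\{0\}$. Indeed, in the whole plane its centre is at rest and its angular velocity is inversely proportional to the conserved quantity $|z'-z''|^2$. So translations and the rotation give the only periodic solutions of the linearized equation. Theorem \ref{thm:super} with $m=2$ and $l=1$ gives the claim.

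For $N=2$ and $\Gamma_1=-\Gamma_2$ the argument is standard; compare the remarks on compact energy levels in \cite{BS,FW}. The function $-H$ is proper and bounded below on the bounded set $\cF_2(\Omega)$, which has finite Hofer--Zehnder capacity $c_0$ \cite[Chapter 3]{HZ}. This means the following. Suppose a smooth nonnegative Hamiltonian vanishes on a nonempty open set, equals its maximum outside a compact set, and this maximum exceeds $c_0$. Then it has a nonconstant periodic orbit of period at most $1$.

Given $T>0$, choose a smooth function $f$ with $0\le f'\le1$ that vanishes near $\min(-H)$ and equals a constant larger than $c_0/T$ for large arguments. The orbit obtained for $Tf(-H)$ is a reparametrized orbit of \eqref{eq:sys}, and the period of the latter is at most $T$.
\end{proof}

\section{An explicit example}\label{sec:ex}

In the unit disc $g(x,y)=-\frac1{2\pi}\log|1-x\bar y|$. A single vortex of strength $\Gamma$ on the circle $|z|=s$ has minimal period $2\pi^2(1-s^2)/|\Gamma|$. So for $N=1$ each number occurs as the minimal period of at most one orbit, and large numbers do not occur at all. The assumption $N\ge2$ in Theorem \ref{thm:main} therefore cannot be dropped.

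The function governing the triple of Lemma \ref{lem:three} is
\[
\Lambda(a)=\frac{1+2|a|^2}{2\pi(1-|a|^2)^4},
\]
which is minimal at the centre. For the vorticities $(1,1,1,-3)$, for example, we start from the triple $(1,2,-3)$ rotating near the centre, and split its second vortex into a much faster pair. For every $T>0$ this gives infinitely many orbits of minimal period $T$.

\end{document}
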